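\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=145mm,height=225mm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[hang]{\bfseries\filcenter\large}{\thesection.}{1ex}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cc}{_{\mathsf{cc}}}
\newcommand{\QSet}{Q\mbox{-}\mathsf{Set}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
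\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\io}{^{\mathsf{o}}}
\newcommand{\Fs}{F^{\sharp}}
\newcommand{\wh}{\widehat}

\title{Exponentiable functors between\\ Cauchy complete quantaloid-enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} We give elementary necessary and sufficient conditions for the exponentiability of a functor between Cauchy complete categories enriched in any small quantaloid, and of a functor between complete symmetric categories enriched in any small involutive quantaloid. Completeness may be imposed on any chosen set of types; the empty set gives the theorem of Clementino, Hofmann and Stubbe [2009]. For the proof we enlarge the fibres of a functor by means of the left adjoints in the base, and build partial products from these larger fibres. We deduce criteria for cartesian closedness. In particular, the sets valued in an integral involutive quantale form a cartesian closed category if and only if that quantale is a locale.
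\\
{\bf Keywords:} quantaloid, enriched category, Cauchy completion, exponentiability, partial product, quantale-valued set.
\\
{\bf MSC 2020 Classification:} 06F07, 18D15, 18D20, 18F75
}\end{quote}

\section{Introduction}\label{intro}

Exponentiable functors between ordinary categories were determined by J. Giraud [1964] and F. Conduch\'e [1972]. Extending [Clementino and Hofmann, 2006], M. M. Clementino, D. Hofmann and I. Stubbe [2009] determined them in the category $\Cat(\Q)$ of all categories enriched in a small quantaloid $\Q$, and I. Stubbe and J. Yu [2025] used that result to decide when $\Cat(\Q)$ is cartesian closed.

In many uses of quantaloids, however, the categories are Cauchy complete, and often symmetric as well. This is so for complete metric spaces [Lawvere, 1973], for sheaves on a site [Walters, 1982], and for orders and sheaves over a quantaloid [Heymans and Stubbe, 2012]. Colimits are then different, and the known conditions are no longer necessary (see \ref{exfibre} and \ref{exgroup}). Apart from the bases known to produce toposes, the earlier results that we know of concern special quantales. H. Lai and Q. Luo [2025] show, for a left continuous t-norm, that the Cauchy complete categories inherit cartesian closedness from $\Cat([0,1])$. X. Hu and L. Shen [2025] show that the sets valued in a commutative divisible quantale form a topos only for a locale, and L. Shen and J. Zhang [preprint] that the sets valued in a continuous t-norm form a cartesian closed category only for the minimum. In this paper we characterize the exponentiable functors over every base, with or without completeness, and with or without symmetry.

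Fix a set $S$ of objects of $\Q$. Call a $\Q$-category {\em $S$-complete} if each Cauchy presheaf on it with type in $S$ is represented by exactly one object, and let $\Cat_S(\Q)$ be the resulting full subcategory of $\Cat(\Q)$. For $S=\emptyset$ this is $\Cat(\Q)$. For $S=\Q_0$ it is the category $\Cat\cc(\Q)$ of skeletal Cauchy complete $\Q$-categories, which is equivalent to that of all $\Q$-categories and left adjoint distributors.

An {\em $S$-map} is an arrow $w$ of $\Q$ that is an identity, or a left adjoint with domain in $S$; its right adjoint is written $w^*$. If $\bbB$ is $S$-complete, $b\in\bbB$, and $w$ is an $S$-map into $tb$, then the presheaf $\bbB(-,b)\circ w$ is represented by an object $b\cdot w$ (with $b\cdot 1=b$). The {\em extended fibre} of $F\colon\bbA\to\bbB$ over $b$ is the set
$$F[b]=\{(a,w)\mid a\in\bbA,\ w\colon ta\to tb\mbox{ is an $S$-map},\ Fa=b\cdot w\}.$$

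\begin{theorem}\label{main}
Let $\Q$ be a small quantaloid and $S\subseteq\Q_0$. A functor $F\colon\bbA\to\bbB$ between $S$-complete $\Q$-categories is exponentiable in $\Cat_S(\Q)$ if and only if:
\begin{enumerate}
\item for all $a,a'\in\bbA$ and all families $f_i\leq\bbB(Fa',Fa)$,
$$\Big(\bigvee_if_i\Big)\wedge\bbA(a',a)=\bigvee_i\Big(f_i\wedge\bbA(a',a)\Big);$$
\item for all $a,a''\in\bbA$, $b'\in\bbB$, $f\leq\bbB(b',Fa)$ and $g\leq\bbB(Fa'',b')$,
$$(g\circ f)\wedge\bbA(a'',a)=\bigvee_{(a',w)\in F[b']}\Big((g\circ w)\wedge\bbA(a'',a')\Big)\circ\Big((w^*\circ f)\wedge\bbA(a',a)\Big).$$
\end{enumerate}
\end{theorem}

For $S=\emptyset$ we have $F[b]=F^{-1}b$, and this is the theorem of [Clementino, Hofmann and Stubbe, 2009].

Now let $\Q$ carry an involution $f\mapsto f\io$. We then consider {\em symmetric} $\Q$-categories, those with $\bbA(a,a')=\bbA(a',a)\io$, and we repeat the above definitions using only those Cauchy presheaves and $S$-maps whose right adjoint is their involute. This gives a category $\Sym_S(\Q)$. For $S=\Q_0$ we write $\Sym\cc(\Q)$; its objects are the skeletal symmetrically complete categories of [Heymans and Stubbe, 2011].

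To state the second theorem we associate to each $f\leq\bbB(b',b)$ a $\Q$-matrix $\wh f$ from $F[b]$ to $F[b']$:
\begin{equation}\label{hat}
\wh f\big((a',w'),(a,w)\big)=(w'^*\circ f\circ w)\wedge\bbA(a',a).
\end{equation}
For a matrix $E$ of such arrows, $\wh E$ is the block matrix obtained by doing this to each entry. For a square matrix $M$ we put $\langle M\rangle=M\vee M^2\vee M^3\vee\cdots$. A composable pair $(f,g)$ in $\Q$ is {\em compatible} if $e=(f\circ f\io)\vee(g\io\circ g)$ satisfies $e\circ f\leq f$ and $g\circ e\leq g$. Finally, $\Q$ is {\em integral} if each $1_X$ is the top element of $\Q(X,X)$.

\begin{theorem}\label{mainsym}
Let $\Q$ be a small involutive quantaloid and $S\subseteq\Q_0$. A functor $F\colon\bbA\to\bbB$ in $\Sym_S(\Q)$ is exponentiable there if and only if:
\begin{enumerate}
\item for all $b_0,b_1\in\bbB$ and every non-empty family of symmetric $\Q$-category structures $E_k$ on $\{0,1\}$ with $E_k(j,i)\leq\bbB(b_j,b_i)$, the matrix $E=\langle\bigvee_kE_k\rangle$ satisfies
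$$\wh E=\Big\langle\bigvee_k\wh{E_k}\Big\rangle;$$
\item the equality in \ref{main}--2 holds whenever $(f,g)$ is compatible.
\end{enumerate}
If $\Q$ is integral, these conditions are equivalent to \ref{main}--1 and \ref{main}--2.
\end{theorem}

We prove both theorems together. In section \ref{fibres} the extended fibres are assembled into a functor $\Fs$, defined on categories that need not be complete, and our conditions are related to the preservation of generating families by $\Fs$. In section \ref{partial} we use $\Fs$ to construct partial products, and conversely we recover $\Fs$ from them. The use of partial products, and of two-object categories to find their hom-arrows, comes from [Clementino, Hofmann and Stubbe, 2009]. The additional difficulty here is that completion does not commute with pullback along $F$, even for exponentiable $F$. Section \ref{closed} contains the applications to cartesian closedness, and examples which mark the limits of the theorems.

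\section{Preliminaries}\label{prelim}

Our conventions are those of [Stubbe, 2005]. In particular $\Q$-categories are small and have hom-arrows $\bbX(x',x)\colon tx\to tx'$, matrices are composed by $\otimes$, and $*_Y$ has one object, with hom-arrow $1_Y$. We write $x\cong x'$ if $x$ and $x'$ have the same type, $1\leq\bbX(x',x)$ and $1\leq\bbX(x,x')$. From now on composition in $\Q$ is mostly written as juxtaposition.

In the {\em plain case} we put $\E=\Cat(\Q)$ and $\K=\Cat_S(\Q)$. In the {\em symmetric case} we put $\E=\Sym_\emptyset(\Q)$ and $\K=\Sym_S(\Q)$. In either case, a {\em category} is an object of $\E$, and it is {\em complete} if it lies in $\K$. The terminal object $\bbT$ of $\E$ has one object of each type, and top elements as hom-arrows. A pullback in $\E$ is the pullback of the object sets, with hom-arrows the infima of those of the two factors.

A {\em Cauchy presheaf} of type $Z$ on $\bbX$ consists of arrows $\phi(x)\colon Z\to tx$ for which there exist (necessarily unique) arrows $\phi^*(x)\colon tx\to Z$ with
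$$\bbX\otimes\phi\leq\phi,\qquad\phi^*\otimes\bbX\leq\phi^*,\qquad\phi\otimes\phi^*\leq\bbX,\qquad 1_Z\leq\phi^*\otimes\phi.$$
In the symmetric case we also require $\phi^*(x)=\phi(x)\io$. It is represented by $x$ if $\phi=\bbX(-,x)$, and then $\phi^*=\bbX(x,-)$.

A functor $G\colon\bbX\to\bbY$ will be called {\em dense} if $1_{ty}\leq\bigvee_x\bbY(y,Gx)\,\bbY(Gx,y)$ for all $y$. It follows that $\bbY(y',y)=\bigvee_x\bbY(y',Gx)\,\bbY(Gx,y)$ for all $y,y'$. We call $G$ an {\em $S$-equivalence} if it is fully faithful, dense, and bijective on the objects whose type is not in $S$. The next two lemmas adapt standard facts on Cauchy completion to the parameter $S$; compare [Stubbe, 2005], [Hofmann and Tholen, 2010] and [Heymans and Stubbe, 2011].

\begin{lemma}\label{dense}
A functor $G\colon\bbX\to\bbY$ is dense if and only if any two functors $H,H'\colon\bbY\to\bbC$ with $HG=H'G$ satisfy $Hy\cong H'y$ for all $y$.
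\end{lemma}
\begin{proof}
If $G$ is dense then $1\leq\bigvee_x\bbC(H'y,H'Gx)\,\bbC(HGx,Hy)\leq\bbC(H'y,Hy)$, and likewise with $H$ and $H'$ exchanged. For the converse, let $\bbC$ have objects $\bbY_0\times\{0,1\}$, the hom-arrow from $(y,i)$ to $(y',j)$ being $\bbY(y',y)$ if $i=j$, and $\bigvee_x\bbY(y',Gx)\,\bbY(Gx,y)$ otherwise. Put $Hy=(y,0)$. Put $H'y=(y,0)$ if $y$ is in the image of $G$, and $H'y=(y,1)$ if it is not. The two formulas for the hom-arrows agree when $y$ or $y'$ is in that image, so $H'$ is a functor. Now $Hy\cong H'y$ gives the density inequality outside the image of $G$; inside the image it is trivial.
\end{proof}

\begin{lemma}\label{completion}
\begin{enumerate}
\item If $G\colon\bbX\to\bbY$ is an $S$-equivalence and $\bbC$ is complete, then each functor $H\colon\bbX\to\bbC$ extends uniquely along $G$.
\item Each category $\bbX$ admits an $S$-equivalence $\eta\colon\bbX\to L\bbX$ with $L\bbX$ complete.
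\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $y\in\bbY$ put
$$\phi_y(c)=\bigvee_x\bbC(c,Hx)\,\bbY(Gx,y),\qquad\phi_y^*(c)=\bigvee_x\bbY(y,Gx)\,\bbC(Hx,c).$$
Full faithfulness of $G$ gives $\phi_y\otimes\phi_y^*\leq\bbC$ and $\phi_{Gx}=\bbC(-,Hx)$, and density gives $\bbY(y',y)\leq\phi_{y'}^*\otimes\phi_y$. So $\phi_y$ is a Cauchy presheaf. If $ty\in S$, send $y$ to the object representing $\phi_y$. Otherwise $y=Gx$ for a unique $x$, and we send $y$ to $Hx$, which again represents $\phi_y$. By the last inequality this is a functor, and it extends $H$. Uniqueness follows from \ref{dense} for the types in $S$, and from surjectivity for the others.

(2) The objects $p$ of $L\bbX$ are the Cauchy presheaves on $\bbX$ with type in $S$, and the objects of $\bbX$ with type outside $S$. Put $\phi_p=p$, respectively $\phi_p=\bbX(-,p)$, and $L\bbX(p',p)=\phi_{p'}^*\otimes\phi_p$. Let $\eta x$ be $\bbX(-,x)$ if $tx\in S$, and $x$ otherwise. Then $L\bbX(\eta x,p)=\phi_p(x)$ and $L\bbX(p,\eta x)=\phi_p^*(x)$, so $\eta$ is an $S$-equivalence. For a Cauchy presheaf $\psi$ on $L\bbX$, density gives
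$$\psi(p)=\bigvee_xL\bbX(p,\eta x)\,\psi(\eta x),\qquad\psi^*(p)=\bigvee_x\psi^*(\eta x)\,L\bbX(\eta x,p).$$
Hence $\psi(\eta-)$ is a Cauchy presheaf on $\bbX$. If its type is in $S$, it is the unique object of $L\bbX$ representing $\psi$.
\end{proof}

Thus $\K$ is reflective in $\E$, and so it is closed under finite limits. As $\eta$ is fully faithful, in \ref{dense} it suffices to consider complete $\bbC$.

In a complete category $\bbX$ we have, for each $S$-map $w\colon Z\to tx$,
\begin{equation}\label{action}
\bbX(y,x\cdot w)=\bbX(y,x)\,w,\qquad\bbX(x\cdot w,y)=w^*\,\bbX(x,y).
\end{equation}
Therefore $x'=x\cdot w$ satisfies
\begin{equation}\label{action2}
w\leq\bbX(x,x'),\qquad w^*\leq\bbX(x',x).
\end{equation}
By \eqref{action}, any $x'$ satisfying \eqref{action2} is isomorphic to $x\cdot w$, hence equal to it if $Z\in S$. It follows that functors between complete categories preserve the operations $-\cdot w$. The objects of $L{*_Y}$ are the $S$-maps $w$ into $Y$, and $w=(\eta*)\cdot w$.

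Subcategories need not be full. A family of subcategories $\bbX_k$ {\em generates} $\bbX$ if every object lies in some $\bbX_k$ and $\bbX=\langle\bigvee_k\bbX_k\rangle$, the hom-matrices being padded with zeros. In other words, $\bbX(x',x)$ is the supremum of the composites along all paths from $x$ to $x'$ whose steps are hom-arrows of the $\bbX_k$. An object map defined on $\bbX$ is then a functor as soon as it is one on each $\bbX_k$.

\begin{lemma}\label{glue}
Let $\bbX$ have objects $U_0\uplus U_1\uplus U_2$. Suppose it is generated by subcategories $\bbX_1$ on $U_0\uplus U_1$ and $\bbX_2$ on $U_1\uplus U_2$ that agree on $U_1$. Then both are full, and for $x\in U_0$ and $z\in U_2$ we have $\bbX(z,x)=\bigvee_{y\in U_1}\bbX_2(z,y)\,\bbX_1(y,x)$.
\end{lemma}
\begin{proof}
Two consecutive steps in the same $\bbX_k$ can be merged without decreasing the composite, and a step with both ends in $U_1$ belongs to both subcategories. So the only paths of length at least $2$ that cannot be shortened have exactly two steps, and lead from $U_0$ to $U_2$, or from $U_2$ to $U_0$, through $U_1$.
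\end{proof}

For $f\colon X\to Y$ in $\Q$, let $\bbP_f$ be the smallest category with objects $0,1$, of types $X,Y$, such that $f\leq\bbP_f(1,0)$. A functor $\bbP_f\to\bbX$ is then a pair $x,x'$ with $f\leq\bbX(x',x)$. In the plain case the endo-hom-arrows of $\bbP_f$ are identities, $\bbP_f(1,0)=f$ and $\bbP_f(0,1)=0$. In the symmetric case with $\Q$ integral the same holds, except that $\bbP_f(0,1)=f\io$. For $g\colon Y\to Z$, let $\bbP_{f,g}$ be the category on $\{0,1,2\}$ generated by $\bbP_f$ and by a copy of $\bbP_g$ placed on $\{1,2\}$.

\section{Extended fibres and generating families}\label{fibres}

In this section and the next, $F\colon\bbA\to\bbB$ is a functor in $\K$. By {\em the elementary conditions} we mean those of \ref{main} in the plain case and those of \ref{mainsym} in the symmetric case.

The operation \eqref{hat} is monotone, preserves $0$, and in the symmetric case commutes with the involution. From $1\leq w^*w$ and $ww^*\leq 1$ we get
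\begin{equation}\label{lax}
1\leq\wh{1_{tb}}(\alpha,\alpha)\quad\mbox{for }\alpha\in F[b],\qquad\wh g\otimes\wh f\leq\wh{gf}.
\end{equation}
Thus every $P\colon\bbX\to\bbB$ in $\E$ determines a category $\Fs\bbX$ with
\begin{itemize}
\item objects: the triples $(x,a,w)$ with $x\in\bbX$ and $(a,w)\in F[Px]$, of type $ta$,
\item hom-arrows: $\Fs\bbX((x',a',w'),(x,a,w))=(w'^*\,\bbX(x',x)\,w)\wedge\bbA(a',a)$.
\end{itemize}
Its hom-matrix is $\wh{\bbX}$. Letting functors act on the first component, we obtain
$$\Fs\colon\E/\bbB\to\E.$$
We write $*_b$ for $*_{tb}$ placed over $b\in\bbB$. Similarly, for $f\leq\bbB(b',b)$ and $g\leq\bbB(b'',b')$ we regard $\bbP_f$ and $\bbP_{f,g}$ as categories over $\bbB$.

\begin{lemma}\label{matrix}
Conditions \ref{main}--1 and \ref{main}--2 are equivalent, respectively, to
\begin{align}
\wh{\textstyle\bigvee_if_i}&=\textstyle\bigvee_i\wh{f_i}&&\mbox{for all }f_i\leq\bbB(b',b),\label{I}\\
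\wh{gf}&=\wh g\otimes\wh f&&\mbox{for all }f\leq\bbB(b',b),\ g\leq\bbB(b'',b').\label{II}
\end{align}
In the symmetric case, \ref{mainsym}--2 is equivalent to \eqref{II} for compatible pairs, and the last assertion of \ref{mainsym} holds.
\end{lemma}
\begin{proof}
The conditions of \ref{main} are the entries of \eqref{I} and \eqref{II} at indices of the form $(a,1)$. Conversely, the entry of \eqref{I} at $((a',w'),(a,w))$ is \ref{main}--1 for the arrows $w'^*f_iw$, which lie below $\bbB(Fa',Fa)$ by \eqref{action}. The entry of \eqref{II} at $((a'',w''),(a,w))$ is \ref{main}--2 for the pair $(fw,w''^*g)$. This pair is compatible if $(f,g)$ is, because its arrow $e$ lies below that of $(f,g)$.

If $\Q$ is integral, every pair is compatible and the symmetric structures on $\{0,1\}$ are exactly the $\bbP_f$. Moreover $\bigvee_k\bbP_{f_k}=\bbP_{\bigvee_kf_k}$ for a non-empty family, and $\bigvee_k\wh{\bbP_{f_k}}$ is already transitive by \eqref{lax}. So \ref{mainsym}--1 reduces to \eqref{I}, which is trivial for the empty family.
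\end{proof}

\begin{lemma}\label{twofamilies}
If $F$ satisfies the elementary conditions, then:
\begin{enumerate}
\item for each non-empty family $f_i\leq\bbB(b',b)$, the $\Fs\bbP_{f_i}$ generate $\Fs\bbP_{\bigvee_if_i}$;
\item for $f\leq\bbB(b',b)$ and $g\leq\bbB(b'',b')$, $\Fs\bbP_f$ and $\Fs\bbP_g$ generate $\Fs\bbP_{f,g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the plain case both statements are immediate from \eqref{I}, \eqref{II} and \ref{glue}. In the symmetric case the first is \ref{mainsym}--1 for $E_i=\bbP_{f_i}$.

For the second, write $\bbY=\bbP_{f,g}$ and $\bbN=\langle\Fs\bbP_f\vee\Fs\bbP_g\rangle$. We must show that each block of $\wh{\bbY}$ lies below the corresponding block of $\bbN$. Let $m$ be the endo-hom-arrow of the copy of $\bbP_g$ at the middle object $1$, and let $E$ be the diagonal structure on $\{0,1\}$ with $E(0,0)=1$ and $E(1,1)=m$. In a path with both ends in $\{0,1\}$, every maximal run of steps in $\bbP_g$ starts and ends at $1$, and so has composite at most $m$. Hence the full subcategory of $\bbY$ on $\{0,1\}$ is $\langle\bbP_f\vee E\rangle$. By \ref{mainsym}--1 its image under $\Fs$ is $\langle\wh{\bbP_f}\vee\wh E\rangle$, which lies below $\bbN$. The same argument applies to $\{1,2\}$.

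Finally put $f_1=\bbY(1,0)$ and $g_1=\bbY(2,1)$. Each path from $0$ to $2$ passes through $1$, so $\bbY(2,0)=g_1f_1$. The pair $(f_1,g_1)$ is compatible, since $f_1f_1\io\vee g_1\io g_1\leq\bbY(1,1)$. So by \ref{matrix} the block $\wh{g_1f_1}=\wh{g_1}\otimes\wh{f_1}$ lies below $\bbN$. The one remaining block is its involute.
\end{proof}

\begin{lemma}\label{allfamilies}
If $\Fs$ sends generating families to generating families, then $F$ satisfies the elementary conditions.
\end{lemma}
\begin{proof}
In the plain case, a non-empty family $\bbP_{f_i}$ generates $\bbP_{\bigvee_if_i}$, and $\bigvee_i\wh{\bbP_{f_i}}$ is transitive by \eqref{lax}. This gives \eqref{I}. Applying \ref{glue} to $\bbP_f,\bbP_g$ and then to $\Fs\bbP_f,\Fs\bbP_g$ gives \eqref{II}.

In the symmetric case, \ref{mainsym}--1 is an instance of the hypothesis. Let $f\leq\bbB(b',b)$ and $g\leq\bbB(b'',b')$ be compatible, with $e=ff\io\vee g\io g$. Then $f\io e=(ef)\io\leq f\io$ and $ge\leq g$, whence $ee\leq e$. Also $ff\io f\leq f$ and $gg\io g\leq g$. Therefore
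$$\bbX_1=\begin{pmatrix}1\vee f\io f&f\io\\ f&1\vee e\end{pmatrix},\qquad
\bbX_2=\begin{pmatrix}1\vee e&g\io\\ g&1\vee gg\io\end{pmatrix}$$
are symmetric categories over $\bbB$, on $\{0,1\}$ and $\{1,2\}$ respectively, that agree on $\{1\}$. By \ref{glue} the category $\bbX$ which they generate has $\bbX(2,0)=gf$. Since $\Fs\bbX_1$ and $\Fs\bbX_2$ generate $\Fs\bbX$, a second use of \ref{glue} gives $\wh{gf}=\wh g\otimes\wh f$.
\end{proof}

\section{Partial products}\label{partial}

We use the following result of S. Niefield [1982]: in a category $\K$ with finite limits, a morphism $F\colon\bbA\to\bbB$ is exponentiable, meaning that $-\times F\colon\K/\bbB\to\K/\bbB$ has a right adjoint, if and only if
$$-\times_{\bbB}\bbA\colon\K/\bbB\to\K$$
has a right adjoint. The values of the latter adjoint are the {\em partial products} over $F$ of R. Dyckhoff and W. Tholen [1987]. We construct them first for $\Fs$, where no completeness is involved.

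\begin{lemma}\label{adjoint}
If $F$ satisfies the elementary conditions, then $\Fs\colon\E/\bbB\to\E$ has a right adjoint $\Pi$, and $\Fs$ preserves $S$-equivalences.
\end{lemma}
\begin{proof}
Given $\bbC\in\E$, the objects of $\Pi\bbC$ over $b\in\bbB$ are the pairs $(b,H)$, of type $tb$, with $H\colon\Fs{*_b}\to\bbC$ a functor. Call $f\leq\bbB(b',b)$ {\em admissible} from $(b,H)$ to $(b',H')$ if $H$ and $H'$ together form a functor $\Fs\bbP_f\to\bbC$. In that case
\begin{equation}\label{adm}
\wh f\leq\bbC(H'-,H-).
\end{equation}
The admissible arrows form a down-set containing $0$, which by \ref{twofamilies}--1 is closed under suprema. Let $\Pi\bbC((b',H'),(b,H))$ be its largest element.

The functor $\bbP_{1_{tb}}\to *_b$ shows that $1_{tb}$ is admissible from $(b,H)$ to itself. Let $f$ be admissible from $(b,H)$ to $(b',H')$, and $g$ from $(b',H')$ to $(b'',H'')$. By \ref{twofamilies}--2, $H$, $H'$ and $H''$ form a functor on $\Fs\bbP_{f,g}$. Restricting along the functor $\bbP_{gf}\to\bbP_{f,g}$ that picks $0$ and $2$, we see that $gf$ is admissible. In the symmetric case, exchanging the two objects identifies $\bbP_f$ with $\bbP_{f\io}$, so $\Pi\bbC$ is symmetric. Thus $\Pi\bbC$ is a category over $\bbB$.

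Let $P\colon\bbX\to\bbB$ be given. For a functor $H\colon\Fs\bbX\to\bbC$, restriction along the functors $*_{Px}\to\bbX$ and $\bbP_{\bbX(x',x)}\to\bbX$ shows that $Kx=(Px,H(x,-))$ defines a functor $K\colon\bbX\to\Pi\bbC$ over $\bbB$. Conversely, such a $K$ determines an object map $H$ by the same formula, and $H$ is a functor by \eqref{adm}. This bijection is natural in $\bbX$, which gives the adjunction.

Now let $G\colon\bbX\to\bbY$ be an $S$-equivalence over $\bbB$. Clearly $\Fs G$ is fully faithful. An object $(x,a,w)$ with type outside $S$ has $w=1$ and $tx\notin S$, so $\Fs G$ is bijective on such objects. For density, let $H,H'\colon\Fs\bbY\to\bbC$ agree after composition with $\Fs G$. Their transposes satisfy $KG=K'G$, so $Ky\cong K'y$ for each $y$ by \ref{dense}. Hence $1_{ty}$ is admissible in both directions between $Ky$ and $K'y$. By \eqref{adm} and \eqref{lax} we get $H(y,a,w)\cong H'(y,a,w)$ for all objects of $\Fs\bbY$. So $\Fs G$ is dense, again by \ref{dense}.
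\end{proof}

\begin{lemma}\label{sufficient}
If $F$ satisfies the elementary conditions, then $F$ is exponentiable in $\K$.
\end{lemma}
\begin{proof}
Let $\bbC$ be complete. By \ref{adjoint} and \ref{completion}--1, functors over $\bbB$ into $\Pi\bbC$ extend along $S$-equivalences over $\bbB$. Since $\bbB$ is complete, $\eta\colon\Pi\bbC\to L\Pi\bbC$ is such an $S$-equivalence, so it has a retraction $R$. From $\eta R\eta=\eta$ and uniqueness of extensions we get $\eta R=1$. Hence $\Pi\bbC$ is complete.

For $P\colon\bbX\to\bbB$ in $\K$, consider the functor
$$\bbX\times_{\bbB}\bbA\to\Fs\bbX\colon(x,a)\mapsto(x,a,1).$$
It is natural in $\bbX$, fully faithful, and bijective on objects with type outside $S$. For any object $(x,a,w)$ of $\Fs\bbX$ we have $P(x\cdot w)=Px\cdot w=Fa$, and $(x,a,w)\cong(x\cdot w,a,1)$ by \eqref{action2}. So this functor is an $S$-equivalence, and we obtain natural bijections
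$$\K(\bbX\times_{\bbB}\bbA,\bbC)\cong\E(\Fs\bbX,\bbC)\cong(\K/\bbB)(\bbX,\Pi\bbC).$$
Thus $\Pi\bbC$ is the required partial product.
\end{proof}

For the converse we compare $\Fs$ with pullback in the opposite direction. Any $P\colon\bbX\to\bbB$ in $\E$ extends uniquely to $L\bbX$, and by \eqref{action} there is a fully faithful functor
$$J_{\bbX}\colon\Fs\bbX\to L\bbX\times_{\bbB}\bbA\colon(x,a,w)\mapsto(\eta x\cdot w,a).$$
It is natural in $\bbX$ and bijective on objects with type outside $S$. Our description of $L{*_Y}$ shows that $J_{*_b}$ is an isomorphism.

\begin{lemma}\label{necessary}
If $F$ is exponentiable in $\K$, then each $J_{\bbX}$ is an $S$-equivalence, and $\Fs$ sends generating families to generating families.
\end{lemma}
\begin{proof}
Let $\Pi'$ be right adjoint to $-\times_{\bbB}\bbA\colon\K/\bbB\to\K$. For complete $\bbC$ we have bijections
$$\K(L\bbX\times_{\bbB}\bbA,\bbC)\cong(\K/\bbB)(L\bbX,\Pi'\bbC)\cong(\E/\bbB)(\bbX,\Pi'\bbC),$$
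natural in $\bbX\in\E/\bbB$. Taking $\bbX=*_b$, we identify the objects of $\Pi'\bbC$ over $b$ with the functors $\Fs{*_b}\to\bbC$. If $U\colon L\bbX\times_{\bbB}\bbA\to\bbC$ corresponds to $K\colon\bbX\to\Pi'\bbC$, naturality with respect to $*_{Px}\to\bbX$ then says that
\begin{equation}\label{points}
Kx=UJ_{\bbX}(x,-).
\end{equation}
Consequently $UJ_{\bbX}$ determines $K$, and hence $U$. By \ref{dense}, $J_{\bbX}$ is dense, so it is an $S$-equivalence.

Let now the $\bbX_k$ generate $\bbX$. Then $\bbN=\langle\bigvee_k\Fs\bbX_k\rangle$ is a category with the same objects as $\Fs\bbX$, and $\bbN\leq\Fs\bbX$. Take $\bbC=L\bbN$, with unit $\eta_{\bbN}\colon\bbN\to\bbC$. The restriction of $\eta_{\bbN}$ to $\Fs\bbX_k$ extends along $J_{\bbX_k}$, and so yields a functor $K_k\colon\bbX_k\to\Pi'\bbC$ over $\bbB$. By \eqref{points}, $K_kx=\eta_{\bbN}(x,-)$ does not depend on $k$. The $K_k$ are therefore the restrictions of one functor $K\colon\bbX\to\Pi'\bbC$. For the corresponding $U$, \eqref{points} shows that the functor $UJ_{\bbX}\colon\Fs\bbX\to\bbC$ has the same object map as $\eta_{\bbN}$. As $\eta_{\bbN}$ is fully faithful, $\Fs\bbX\leq\bbN$.
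\end{proof}

Lemma \ref{sufficient} gives the sufficiency of the conditions in \ref{main} and \ref{mainsym}, and Lemmas \ref{necessary} and \ref{allfamilies} give their necessity. With \ref{matrix}, both theorems are proved.

\section{Cartesian closedness and examples}\label{closed}

To obtain conditions on $\Q$ alone, we apply the theorems to completions of the categories $\bbP_h$. The next lemma spares us the computation of these completions.

\begin{lemma}\label{reduce}
Let $F\colon L\bbX\to\bbB$ be in $\K$, and suppose that $L{*_{b'}}\to\bbB$ is exponentiable in $\K$. Then the supremum in \ref{main}--2 is unchanged when restricted to the set $\Delta$ of those $(a',w)\in F[b']$ in which $a'=\eta x\cdot u$ for some $x\in\bbX$ and some $S$-map $u$.
\end{lemma}
\begin{proof}
The category $\Fs{*_{b'}}\cong L\bbX\times_{\bbB}L{*_{b'}}$ has objects $F[b']$ and hom-matrix $\wh 1$. Lemma \ref{necessary}, applied to $L{*_{b'}}\to\bbB$ in place of $F$, provides a dense functor into it with image $\Delta$. So for each $\alpha\in F[b']$, using \eqref{lax},
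$$\wh g(-,\alpha)\,\wh f(\alpha,-)\leq\bigvee_{\delta\in\Delta}\wh g(-,\alpha)\,\wh 1(\alpha,\delta)\,\wh 1(\delta,\alpha)\,\wh f(\alpha,-)\leq\bigvee_{\delta\in\Delta}\wh g(-,\delta)\,\wh f(\delta,-).\qedhere$$
\end{proof}

\begin{corollary}\label{ccc}
The category $\Cat_S(\Q)$ is cartesian closed if and only if each lattice $\Q(X,Y)$ is a locale and, for all $f\colon X\to Y$, $g\colon Y\to Z$ and $h\colon X\to Z$,
\begin{equation}\label{ccformula}
gf\wedge h=\bigvee_{(u,w)}(gw\wedge hu)(w^*f\wedge u^*)\ \vee\ \bigvee_{(v,w)}(gw\wedge v)(w^*f\wedge v^*h).
\end{equation}
Here $(u\colon W\to X,\,w\colon W\to Y)$ and $(v\colon W\to Z,\,w\colon W\to Y)$ range over all spans of $S$-maps. For $\Q$ integral and involutive, the same criterion holds for $\Sym_S(\Q)$.
\end{corollary}
\begin{proof}
For $F\colon\bbA\to\bbT$, the set $F[Y]$ consists of all pairs $(a',w)$ with $w\colon ta'\to Y$ an $S$-map. Suppose that $\K$ is cartesian closed, and take $\bbA=L\bbP_h$, $a=\eta0$ and $a''=\eta1$. Condition \ref{main}--1 says that $h\wedge-$ preserves suprema. By \ref{reduce}, in \ref{main}--2 we need only the objects $a'=a\cdot u$ and $a'=a''\cdot v$. By \eqref{action} the pair $(\bbA(a'',a'),\bbA(a',a))$ is $(hu,u^*)$ for the former and $(v,v^*h)$ for the latter. This gives \eqref{ccformula}.

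Conversely, assume the criterion, and let $\bbA$ be complete. Then \ref{main}--1 is clear. Given $a,a''$, put $h=\bbA(a'',a)$. For $a'=a\cdot u$ and $a'=a''\cdot v$ the above pair of hom-arrows is at least $(hu,u^*)$, respectively $(v,v^*h)$. So \eqref{ccformula} gives the inequality $\leq$ in \ref{main}--2, and the other inequality holds by \eqref{lax}.
\end{proof}

For $S=\emptyset$ the only spans are pairs of identities, and the plain case is the criterion of [Stubbe and Yu, 2025]. In the symmetric case we can also decide when all functors are exponentiable. For $f\colon X\to Y$ put
$$d(f)=\bigvee\{uu\io\mid u\colon W\to X,\ w\colon W\to Y,\ u\dashv u\io,\ w\dashv w\io,\ wu\io\leq f\}.$$

\begin{corollary}\label{lccc}
For $\Q$ integral and involutive, $\Sym\cc(\Q)$ is locally cartesian closed if and only if each $\Q(X,Y)$ is a locale and
$$h\leq gf\quad\mbox{implies}\quad h=h\,d(f)\vee d(g\io)\,h.$$
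\end{corollary}
\begin{proof}
Suppose that all functors are exponentiable. The first condition follows from \ref{ccc}. For $h\leq gf$, let $x,y,z$ be the images of $0,1,2$ in $\bbB=L\bbP_{f,g}$, and let $F\colon L\bbP_h\to\bbB$ send $\eta0$ to $x$ and $\eta1$ to $z$. By \ref{glue}, $\bbB(y,x)=f$ and $\bbB(y,z)=g\io$. By \ref{main}--2 and \ref{reduce}, $h$ is a supremum of terms of two kinds: terms below $huu\io$, where $x\cdot u=y\cdot w$, and terms below $vv\io h$, where $z\cdot v=y\cdot w$. By \eqref{action2} these equations imply $wu\io\leq f$, respectively $wv\io\leq g\io$. Thus $h\leq h\,d(f)\vee d(g\io)\,h\leq h$.

Conversely, assume the criterion. Only \ref{main}--2 needs checking. With its notation put $h=gf\wedge\bbA(a'',a)$, and let $(u,w)$ be as in the definition of $d(f)$. Then $1\leq w\io fu\leq\bbB(b'\cdot w,F(a\cdot u))$. As $\bbB$ is symmetric and skeletal, $F(a\cdot u)=b'\cdot w$, so $(a\cdot u,w)\in F[b']$. By integrality $fu\leq\bbB(b',b'\cdot w)=w$, whence
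$$hu\leq gw\wedge\bbA(a'',a\cdot u),\qquad u\io\leq w\io f\wedge\bbA(a\cdot u,a).$$
Therefore $h\,d(f)$ lies below the supremum in \ref{main}--2. Applying this to $(g\io,f\io)$ and taking involutes shows the same for $d(g\io)\,h$, and hence for $h$.
\end{proof}

Let $Q$ be an integral quantale, not necessarily commutative. Its quantaloid of {\em diagonals} $\D(Q)$ (see [Stubbe, 2014]) has
\begin{itemize}
\item objects: the elements of $Q$,
\item arrows $p\to q$: the elements that can be written both as $xp$ and as $qy$, with suprema as in $Q$,
\item composition through $q$: $(xq)\circ(qy)=xqy$, with identity $1_q=q$.
\end{itemize}
An arrow $p\to q$ lies below $p\wedge q$, and a composite lies below both its factors. In particular $\D(Q)$ is integral. Its endo-quantale at $1$ is $Q$. If $Q$ has an involution, then the full subquantaloid $\D_*(Q)$ on the elements $p=p\io$ inherits it. Symmetric $\D_*(Q)$-categories are the {\em $Q$-valued sets} of U. H\"ohle and T. Kubiak [2011]. We put $\QSet=\Sym\cc(\D_*(Q))$. This is equivalent to the category of all $Q$-valued sets and distributors $\Phi$ with $\Phi\dashv\Phi\io$ [Heymans and Stubbe, 2011].

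\begin{corollary}\label{qset}
Let $Q$ be an integral quantale, with an involution in (2) and (3).
\begin{enumerate}
\item $\Cat\cc(\D(Q))$ is cartesian closed if and only if $Q$ is a locale, in the sense that its multiplication is $\wedge$.
\item $\QSet$ is cartesian closed if and only if $Q$ is a locale.
\item $\QSet$ is locally cartesian closed if and only if $Q$ is a locale and its involution is the identity.
\end{enumerate}
\end{corollary}
\begin{proof}
A left adjoint $w\colon p\to q$ satisfies $p\leq w^*\circ w\leq w^*\wedge w$, so $w=w^*=p\leq q$. If $q=1$, then $w^*\circ w=pp$, so $p$ is idempotent.

Assume cartesian closedness, and let $q$ be an object of the base. Apply \eqref{ccformula} with $X=Z=1$, $Y=q$, $f=g=q$ and $h=1$. The left hand side is $q$. Each term on the right lies below the vertex $p$ of its span, and $p$ is an idempotent below $q$, so $p\leq qq$. Hence $q$ is idempotent. In (1) this applies to every element of $Q$.

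In (2) it applies to $x\vee x\io$ and $x\wedge x\io$, for any $x\in Q$. Thus $x\leq(x\vee x\io)^2\leq xx\vee x\io$, and $x\wedge x\io\leq xx$. The lattice $Q$ is distributive by \ref{ccc}, so $x\leq xx\vee(x\wedge x\io)=xx$. In both cases all elements are idempotent, and then $x\wedge y=(x\wedge y)^2\leq xy\leq x\wedge y$.

Conversely, let $Q$ be a locale. Diagonals then compose by $\wedge$, and for objects $p\leq q$ the arrow $p\colon p\to q$ is left adjoint to $p\colon q\to p$. The left hand side of \eqref{ccformula} is $k=f\wedge g\wedge h$. It equals the term of the span $(u,w)$ with vertex $k$ in (1), and with vertex $k\vee k\io$ in (2).

For (3) we may now assume that $Q$ is a locale, so that $d(f)=f\wedge f\io$. The condition of \ref{lccc} holds for the identity involution. Conversely, with $f=g=h\colon1\to1$ it gives $f\leq f\io$ for every $f\in Q$, hence $f=f\io$.
\end{proof}

\begin{remark}
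One may also take {\em all} left adjoint distributors as morphisms of $Q$-valued sets. This makes no difference when $Q$ is commutative, has the identity involution, and is totally ordered or divisible (meaning that $x\leq y$ implies $x\in yQ$). So \ref{qset} covers that definition too, for every left continuous t-norm and every commutative divisible quantale.

Indeed, by [Heymans and Stubbe, 2011], every left adjoint distributor between symmetric categories has its involute as right adjoint, provided that in the base $1\leq\bigvee_ig_i\circ f_i$ implies $1\leq\bigvee_i(g_i\wedge f_i\io)\circ(g_i\io\wedge f_i)$. Put $k_i=g_i\circ f_i\colon p\to p$. Integrality gives $f_i\circ k_i\io\leq g_i\io\wedge f_i$ and $k_i\io\circ k_i\leq f_i\io\circ f_i$. So the $i$th term of the second supremum is at least $k_i^4$, computed in the commutative quantale $\D(Q)(p,p)$, which is again totally ordered or divisible. It remains to see that squaring preserves suprema there, i.e.\ that $kl\leq k^2\vee l^2$. This is clear in a chain. In the divisible case write $c=k\vee l$, $k=cx$ and $l=cy$. Then $c=c(x\vee y)$, so $kl=klx\vee kly\leq k^2\vee l^2$.
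\end{remark}

\begin{example}
In an integral quantale $Q$, viewed as a one-object quantaloid, the only left adjoint is $1$. So a functor in $\Cat\cc(Q)$ or $\Sym\cc(Q)$ is exponentiable there if and only if it is exponentiable in $\Cat(Q)$. This applies to non-expansive maps between complete metric spaces, infinite distances being allowed. By \ref{ccc}, $\Cat\cc(Q)$ is cartesian closed if and only if $\Cat(Q)$ is, which extends the result of [Lai and Luo, 2025] quoted above and adds its converse. By \ref{lccc}, $\Sym\cc(Q)$ is locally cartesian closed if and only if the underlying lattice of $Q$ is a locale and $gf=0$ whenever $f\neq1\neq g$.
\end{example}

\begin{example}\label{exfibre}
Ordinary fibres do not suffice in \ref{main}. Let $Q$ be the locale $\{0<p<1\}$, and take $\bbA=L{*_p}$ in $\Cat\cc(\D(Q))$. It is exponentiable there by \ref{qset}. It has no object of type $1$, although $\bbA(\eta*,\eta*)=p$ is a non-zero composite $p\to1\to p$. So \ref{main}--2 fails if $F[b']$ is replaced by $F^{-1}b'$, and $\bbA$ is not exponentiable in $\Cat(\D(Q))$.
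\end{example}

\begin{example}\label{exgroup}
Without integrality, the conditions of \ref{main} are not necessary in the symmetric case. Let $G=\{1,\gamma,\gamma^2\}$ be the group of order three, and $Q=\{0\}\cup G\cup\{\top\}$ the lattice with $G$ as its set of atoms. Extend the multiplication by $0x=x0=0$, and by $\top x=x\top=\top$ for $x\neq0$. Inversion in $G$ extends to an involution of this quantale.

Each $\bbX\in\Sym\cc(Q)$ is a $G$-set under $x\cdot w$, and by \eqref{action2} we have $\bbX(x',x)=\bigvee\{w\in G\mid x=x'\cdot w\}$. Conversely this formula makes any $G$-set a skeletal symmetric $Q$-category, since the set in braces is empty, a singleton, or $G$. That category is complete: a Cauchy presheaf $\phi$ satisfies $w\leq\phi(x)$ and $w^{-1}\leq\phi^*(x)$ for some $x$ and some $w\in G$, which forces $\phi=\bbX(-,x)w$. Hence $\Sym\cc(Q)$ is the category of $G$-sets, in which every morphism is exponentiable. Yet \ref{main}--1 fails for $G\to\bbT$, because $(\gamma\vee\gamma^2)\wedge1=1$ and $\gamma\wedge1=\gamma^2\wedge1=0$.
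\end{example}

\begin{example}
Theorem \ref{main} does not extend to completeness for an arbitrary class of Cauchy presheaves, with $w$ ranging over the left adjoints for which $x\cdot w$ always exists. Let $\Q$ have three objects $W,U,Z$, all homs $\{0,1\}$, and composition $\wedge$. A skeletal $\Q$-category amounts to a poset $X$ covered by subsets $X_W,X_U,X_Z$. The requirements that $X_W=X$, and that $x\leq y\in X_U$ imply $x\in X_Z$, ask for the existence of certain colimits weighted by Cauchy presheaves. They define a reflective subcategory of triples $(X,X_U,X_Z)$.

The object $\bbA=(\{y\},\emptyset,\{y\})$ satisfies both conditions over $\bbT$: in the second, take $a'$ of type $W$. However, $-\times\bbA$ sends $(X,X_U,X_Z)$ to $(X,\emptyset,X_Z)$. It therefore does not preserve the pushout $(\{x<y\},\{y\},\{x,y\})$ of
$$(\{x<y\},\emptyset,\{y\})\longleftarrow(\{y\},\emptyset,\{y\})\longrightarrow(\{y\},\{y\},\{y\}),$$
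and so $\bbA$ is not exponentiable in this subcategory.
\end{example}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item M. M. Clementino and D. Hofmann [2006], Exponentiation in $V$-categories, {\em Topology Appl.} 153, 3113--3128.
\item M. M. Clementino, D. Hofmann and I. Stubbe [2009], Exponentiable functors between quantaloid-enriched categories, {\em Appl. Categ. Structures} 17, 91--101; arXiv:math/0604569.
\item F. Conduch\'e [1972], Au sujet de l'existence d'adjoints \`a droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des cat\'egories, {\em C. R. Acad. Sci. Paris} 275, A891--A894.
\item R. Dyckhoff and W. Tholen [1987], Exponentiable morphisms, partial products and pullback complements, {\em J. Pure Appl. Algebra} 49, 103--116.
\item J. Giraud [1964], M\'ethode de la descente, {\em M\'em. Soc. Math. France} 2.
\item H. Heymans and I. Stubbe [2011], Symmetry and Cauchy completion of quantaloid-enriched categories, {\em Theory Appl. Categ.} 25; arXiv:1005.1018.
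\item H. Heymans and I. Stubbe [2012], Grothendieck quantaloids for allegories of enriched categories, arXiv:1206.5975.
\item D. Hofmann and W. Tholen [2010], Lawvere completion and separation via closure, {\em Appl. Categ. Structures} 18, 259--287.
\item U. H\"ohle and T. Kubiak [2011], A non-commutative and non-idempotent theory of quantale sets, {\em Fuzzy Sets and Systems} 166, 1--43.
\item X. Hu and L. Shen [2025], $\mathsf{Q}$-Set is not generally a topos, {\em Fuzzy Sets and Systems}.
\item H. Lai and Q. Luo [2025], When is the category $[0,1]$-Cat cartesian closed?, arXiv:2501.09243.
\item F. W. Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43, 135--166.
\item S. Niefield [1982], Cartesianness: topological spaces, uniform spaces, and affine schemes, {\em J. Pure Appl. Algebra} 23, 147--167.
\item L. Shen and J. Zhang [preprint], Cartesian closedness of the category of real-valued sets, I.
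\item I. Stubbe [2005], Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl. Categ.} 14, 1--45.
\item I. Stubbe [2014], An introduction to quantaloid-enriched categories, {\em Fuzzy Sets and Systems} 256, 95--116.
\item I. Stubbe and J. Yu [2025], When is $\Cat(\Q)$ cartesian closed?, arXiv:2501.03942.
\item R. F. C. Walters [1982], Sheaves on sites as Cauchy-complete categories, {\em J. Pure Appl. Algebra} 24, 95--102.
\end{list}}

\end{document}
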